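# Which constant thrust problems admit an explicit solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keplerian motion under a constant radial acceleration can be written in Weierstrass functions of a suitable anomaly. No comparable solution has been found for circumferential or tangential thrust, the cases used to raise and lower an orbit. It is proved here that none exists. For a thrust with constant components in the radial frame or in the velocity frame, a trajectory with non-zero angular momentum has a closed form, in some anomaly, if and only if the along-track component vanishes. There are no exceptional thrust levels or initial conditions. With an along-track component, moreover, no one-parameter family of trajectories and no first integral of the reduced motion can be written as a finite combination of solutions of algebraic ordinary differential equations.

## Nomenclature

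| | |
|---|---|
| $c,\ s$ | $\cos\gamma,\ \sin\gamma$ |
| $E$ | Keplerian energy $v^2/2-1/r$ |
| $h$ | Modulus of the angular momentum |
| $L$ | Field of rational functions on $V$ |
| $r,\ u,\ v$ | Distance, radial velocity, speed |
| $t,\ \tau$ | Time, arbitrary anomaly |
| $V,\ X$ | Complex reduced phase space and its vector field |
| $y,\ z$ | $r^2/2,\ e^{i\gamma}$ |
| $\beta$ | Along-track thrust component |
| $\alpha,\ \nu$ | Remaining in-plane component, out-of-plane component |
| $\gamma$ | Flight path angle |
| $\xi_j$ | Variation of order $j$ of a trajectory |

Other symbols are defined in the section that uses them.

## I. Introduction

A constant acceleration added to a central gravity field is the oldest model of low-thrust flight. Tsien [1] studied radial and circumferential thrust in 1953, and Benney [2] studied tangential thrust in 1958; see also [3]. Izzo and Biscani [4] solved the radial problem explicitly by introducing a Sundman anomaly. They treated thrust fixed in inertial space, the Stark problem, in the same way [5]. Thrust normal to the velocity conserves the energy and reduces to quadratures [6].

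None of these solvable laws pushes the spacecraft along its track. For the laws that do, the literature offers asymptotic and averaged approximations [7–9], or exact solutions obtained by letting the magnitude vary with the distance [10]. To my knowledge, it has never been proved that the constant-magnitude problems have no explicit solution. The closest result in astrodynamics is the non-integrability of the minimum-time Kepler problem [11], which concerns a different, Hamiltonian, system.

Existing criteria do not settle the question. Those based on variational equations [12] need an algebraic trajectory, and it will be seen that there is none with non-zero angular momentum. The irreducibility theorems of Nishioka and Umemura [13,14] keep the independent variable fixed, whereas the radial problem shows that a good choice of anomaly can be decisive. Casale's theorem [15] on the foliation of the first Painlevé equation does not depend on that choice, but it concerns first integrals and not individual solutions.

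This paper decides the question for every trajectory with non-zero angular momentum and for every anomaly. Several ideas are borrowed:

- Invariant polynomials and their leading forms come from [13,14].
- The use of a degenerate limit, and the reduction to invariant direction fields and connections, follow [15], which builds on Cartan's classification of pseudogroups.
- Return maps along complex loops go back to Ziglin; see [16,17] for related uses.

The proof has three steps: a) algebraic trajectories are excluded, b) algebraic relations among the variations of a trajectory are excluded, and c) a closed form is shown to produce one or the other.

## II. Problem formulation

Take the gravitational parameter equal to one, so that $\ddot{\mathbf r}=-\mathbf r/r^3+\mathbf f$, and assume $h\neq0$. Let $\mathbf e_r,\mathbf e_\theta,\mathbf e_h$ be the radial, transverse and orbit-normal unit vectors. Put $\mathbf e_t=\mathbf v/v$ and $\mathbf e_n=\mathbf e_t\times\mathbf e_h$. For real constants $\alpha,\beta,\nu$, the two thrust laws are

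$$
\text{(C)}\quad \mathbf f=\beta\mathbf e_\theta+\alpha\mathbf e_r+\nu\mathbf e_h,\qquad\qquad
\text{(T)}\quad \mathbf f=\beta\mathbf e_t+\alpha\mathbf e_n+\nu\mathbf e_h .
$$

With $u=vs$ and $h=rvc$, the reduced equations in case (C) are

$$
\dot r=u,\qquad \dot u=\frac{h^2}{r^3}-\frac1{r^2}+\alpha,\qquad \dot h=\beta r, \tag{1}
$$

and in case (T) they are

$$
\dot r=vs,\qquad \dot v=\beta-\frac{s}{r^2},\qquad \dot\gamma=\Big(\frac vr-\frac1{r^2v}\Big)c+\frac\alpha v . \tag{2}
$$

Equation (2) gives $\dot E=\beta v$ and $\dot h=(\beta h-\alpha ru)/v$. In both cases the orientation follows from the linear system

$$
\dot{\mathbf e}_r=\frac h{r^2}\mathbf e_\theta,\qquad
\dot{\mathbf e}_\theta=-\frac h{r^2}\mathbf e_r+\frac{\nu r}{h}\mathbf e_h,\qquad
\dot{\mathbf e}_h=-\frac{\nu r}{h}\mathbf e_\theta . \tag{3}
$$

### A. The meaning of an explicit solution

A germ of a meromorphic function of $\tau$ is *classical* if it belongs to a tower of finitely generated differential fields of germs

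$$\mathbb C(\tau)=K_0\subset K_1\subset\dots\subset K_n$$

in which each step either has transcendence degree at most one or is strongly normal in the sense of Kolchin [18]. This is the broad class used for the Painlevé equations [12–14]. It permits any finite succession of:

- algebraic operations and quadratures;
- solutions of first-order algebraic differential equations;
- solutions of linear differential equations of any order;
- substitutions into elliptic or abelian functions.

It contains $\wp,\zeta,\sigma$, the Bessel and hypergeometric functions, and the solution of Kepler's equation.

A trajectory has a *closed form* if, on some arc and for some non-constant analytic function $t=t(\tau)$, the components of $\mathbf r$ are classical functions of $\tau$. Nothing else is required of $t(\tau)$.

**Theorem 1.** *Under law (C) or (T), a trajectory with non-zero angular momentum has a closed form if and only if $\beta=0$.*

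A much larger supply of functions can be allowed if the formula must also describe neighbouring trajectories. A germ in several variables has *finite type* if it and all its partial derivatives generate a field of finite transcendence degree over $\mathbb C$. This class contains every solution of an algebraic ordinary differential equation, including the Painlevé transcendents. It is closed under algebraic operations, composition and implicit functions. It contains the Liouvillian, Pfaffian and Noetherian functions. It also contains $\wp,\zeta,\sigma$ as functions of the argument and the two invariants [19, §18.6], and hence the solution of [4].

**Theorem 2.** *Let $\beta\ne0$.*

*(a) There is no map $(\tau,q)\mapsto(r,u,h)$ of rank two and finite type whose curves $q=\mathrm{const}$ are reparametrized solutions of Eq. (1), or of Eq. (2).*

*(b) Neither system has a non-constant local analytic first integral of finite type.*

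### B. The complex phase space

If $\beta\neq0$, Keplerian scaling and the reversal $(t,u)\to(-t,-u)$ reduce the problem to $\beta=1$. This is assumed until Section VII.D. The equations then define an algebraic vector field $X$ without zeros on

$$
V=\{(r,u,h)\in\mathbb C^3: r\neq0\}\ \text{ in case (C)},\qquad V=\{(r,v,z)\in(\mathbb C^*)^3\}\ \text{ in case (T)}.
$$

## III. Absence of algebraic trajectories

**Proposition 1.** *Every irreducible algebraic curve in $V$ that is tangent to $X$ lies in $h=0$.*

Suppose that such a curve is not contained in $h=0$. Use $h$ as independent variable in case (C) and $E$ in case (T). It is non-constant on the curve, because $\dot h=r$ and $\dot E=v$ respectively.

Over each value of this variable the curve has $N\ge1$ branches. They are Puiseux series in the displacement $x$ from that value, or in the reciprocal of the variable at infinity. The sum $\operatorname{Tr}g$ of a function $g$ over the branches is rational, so only integer powers contribute to it.

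### A. Case (C)

Here $y'=u$ and

$$
y''=\frac{h^2}{r^4}-\frac1{r^3}+\frac\alpha r . \tag{4}
$$

Let $r\sim ax^k$ with $k>0$ at a finite value $h_0$. Comparing leading terms leaves three possibilities.

1. If $h_0\ne0$, then $k=1/3$ and $a^6=-9h_0^2$. The residue of $h/r^3$ is purely imaginary.
2. If $h_0=0$ and $k<2$, then $k=2/5$. Neither $1/r$ nor $h/r^3$ contains a negative integer power.
3. If $h_0=0$ and $k\ge2$, the relation $r=h^2+\alpha r^3-r^4y''$ gives $r=h^2+\alpha h^6+O(h^{10})$ and determines the whole series. The number $n$ of such branches is therefore $0$ or $1$. On this branch $1/r=h^{-2}+O(h^2)$, and $h/r^3$ has residue $-3\alpha$.

At infinity let $r\sim ah^k$. If $k<2/3$, the term $h^2/r^4$ dominates Eq. (4), and if $k>2/3$, the term $y''$ does. Hence $k=2/3$, and $\zeta=a^{-3}$ is one of the roots $\zeta_+>0>\zeta_-$ of $\zeta^2+\alpha\zeta=2/9$. The corresponding numbers of branches, $N_+$ and $N_-$, are multiples of three.

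Put $\eta=y-a^2h^{4/3}/2$. Then

$$
h^2\eta''+\big(3\zeta^2+\tfrac29\big)\eta=-\zeta+o(1)+O(h^{-4/3}\eta^2).
$$

If the leading exponent $m$ of $\eta$ is positive, it satisfies $(m-\frac13)(m-\frac23)=-3\zeta^2$, so $m<2/3$. The last error term is thus $o(1)$, and the constant term of $\eta$ is $-\zeta/(3\zeta^2+\frac29)$. Since

$$1/r=a^{-1}h^{-2/3}-\zeta\eta h^{-2}+o(h^{-2}),$$

the coefficient of $h^{-2}$ in $1/r$ is

$$
\phi_\pm=\frac{\zeta_\pm^2}{3\zeta_\pm^2+2/9}=\frac{|\zeta_\pm|}{3|\zeta_\pm|+|\zeta_\mp|}>0 .
$$

These expansions show that $\operatorname{Tr}(1/r)=n/h^2$. Therefore

$$
N_+\phi_++N_-\phi_-=n=1. \tag{5}
$$

The real part of the residue theorem for $\operatorname{Tr}(h/r^3)$ gives $N_+\zeta_++N_-\zeta_-=-3\alpha$, that is,

$$(N_+-3)\zeta_+=(N_--3)|\zeta_-|.$$

The numbers $N_\pm$ are multiples of three and not both zero, so both are at least three. But $3\phi_\pm>|\zeta_\pm|/(|\zeta_+|+|\zeta_-|)$, which makes the left side of Eq. (5) greater than one. This is a contradiction.

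### B. Case (T)

Now $v^2=2E+2/r$, $c\not\equiv0$, and

$$
r'=s,\qquad \gamma'=\frac{c(1+2Er)+\alpha r^2}{2r(1+Er)},\qquad
\frac{c'}c=-\frac{r'}r-\frac{(1/r)'+\alpha s/c}{v^2}. \tag{6}
$$

If $s$ is bounded on a branch, then $\gamma$ has a finite limit, so $\gamma'=o(1/x)$, or $o(1/E)$ at infinity. If $s$ is unbounded, then $c/s\to\pm i$.

*Zeros of $r$ at finite $E$.* If $s$ is unbounded, Eq. (6) gives $cr^{1/2}=C(1+O(r))$ with $C\ne0$. Hence $r=ax^{2/3}(1+O(x^{2/3}))$, and $r^{-2}$ contains no negative integer power.

If $s$ is bounded, then $c/r=o(1/x)$. It follows that $c\to0$ and $r\sim\pm x$, and so

$$c'=-(1+o(1))\frac{c}{2x}+\alpha\,O(x).$$

This forces $\alpha\ne0$ and $c=O(x^2)$. Consequently $r=\pm x+O(x^5)$ and $r^{-2}=x^{-2}+O(x^2)$. Let $n$ be the total number of branches of this second kind.

*Poles of $r$ at finite $E$.* If $r\sim ax^{-k}$ with $k>0$, the last relation in Eq. (6) gives

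$$
\frac{2k+1}{x}\sim\frac{(1/r)'\pm i\alpha(1+o(1))}{v^2}.
$$

This is impossible unless $E=0$. At $E=0$, the case $k<1$ would give $2k+1=k/2$, and the case $k>1$ would give $2k+1=\pm i\alpha/2$. So $k=1$, and $r$ has at most $N$ poles at finite $E$, counted with multiplicity.

*Branches at infinity.* Let $r\sim aE^k$. The case $k>1$ would give $2k-1=\pm i\alpha/2$, which is impossible.

If $k=1$, then $E\gamma'\to0$ gives $c/s\to-\alpha/2$. Hence

$$
\frac cr=-\frac{\alpha}{2E}+o(E^{-1}),\qquad \frac1{r^2}=\frac{1+\alpha^2/4}{E^2}+o(E^{-2}). \tag{7}
$$

Let $N_e$ be the number of these branches.

If $k<1$, then $c\to\sigma=\pm1$. In the relation

$$c\,(1/r+2E)+\alpha r=2(1+Er)\gamma'$$

the terms $1/r$ and $2E$ must cancel at leading order, so $r\sim-1/(2E)$. Then $c=\sigma+O(E^{-4})$ and $\gamma'=r''/c\sim-\sigma E^{-3}$. With $w=1/r$ this gives $w+2E=-\sigma\alpha r-E^{-3}+o(E^{-3})$. Using the identity $w^2=4E^2+2w(w+2E)-(w+2E)^2$, one finds

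$$
\frac cr=-2\sigma E+\frac\alpha{2E}+o(E^{-1}),\qquad
\frac1{r^2}=4E^2-2\sigma\alpha+\frac{4-\alpha^2/4}{E^2}+o(E^{-2}). \tag{8}
$$

Let $N_c=N-N_e$ be the number of these branches.

*The two traces.* At finite $E$, the form $c\,dE/r$ has no residue where $s$ is bounded. Where $s$ is unbounded it equals $(c/s)\,dr/r$, so its residue is purely imaginary. The real part of the residue theorem gives

$$\alpha(N_c-N_e)=0.$$

The principal parts of $\operatorname{Tr}(r^{-2})$ at finite points add up to $\sum_{j=1}^n(E-E_j)^{-2}$. Comparing coefficients of $E^{-2}$ at infinity gives

$$
n=N_e(1+\alpha^2/4)+N_c(4-\alpha^2/4).
$$

If $\alpha=0$, then $n=0$ while the right side is positive. If $\alpha\ne0$, then $N_e=N_c=N/2$ and $n=5N/2$. But $r$ has at least $n$ zeros and at most $N_e+N=3N/2$ poles on the compactified curve. Both cases are impossible, and Proposition 1 is proved. ∎

## IV. The variations of a trajectory

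Choose an independent variable $x$ and two dependent variables $a,b$:

$$
(x;a,b)=(h;y,u)\ \text{ in case (C)},\qquad (x;a,b)=(r;E,h)\ \text{ in case (T)}.
$$

The field $L$ is algebraic over $\mathbb C(x,a,b)$. Put $\delta=X/X(x)$.

Let $\xi_j=(a_j,b_j)$ be indeterminates. They stand for the $j$-th derivatives of $(a,b)$, at fixed $x$, with respect to the parameter of a family of trajectories. Define the derivation $\mathcal D$ by $\mathcal Dx=0$, $\mathcal D(a,b)=\xi_1$ and $\mathcal D\xi_j=\xi_{j+1}$. Extend $\delta$ so that it commutes with $\mathcal D$; this gives the variational equations of all orders. A vector field $Y$ in the plane extends in the same way to a derivation $Y^{(k)}$ acting on $\xi_1,\dots,\xi_k$.

Give $\xi_j$ the *weight* $j$. An *invariant polynomial* is a non-zero $P\in L[\xi_1,\dots,\xi_k]$, homogeneous in weight, such that $\delta P=\Lambda P$ for some $\Lambda\in L$.

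**Proposition 2.** *(a) There is no invariant polynomial of positive weight. (b) Every irreducible algebraic surface in $V$ that is tangent to $X$ lies in $h=0$.*

The two cases are proved in Sections V and VI. Both use the following facts about area-preserving fields.

For a function $H(a,b)$ write $Z_H=H_b\partial_a-H_a\partial_b$. Let $S^n$ be the space of binary forms of degree $n$. For $H\in S^n$ with $n\ge2$, let $\rho(H)$ be the derivation of $\mathbb C[\xi_1,\dots,\xi_k]$ induced by $Z_H$ on jets of curves through the origin. It raises the ordinary degree by $n-2$, and

$$[\rho(H),\rho(H')]=\rho(Z_HH').$$

The operators $\rho(S^2)$ give the standard action of $\mathfrak{sl}_2$.

**Lemma 1.** *The operators $\rho(H)$ span a Lie algebra that is generated by $\rho(S^2)$ and $\rho(S^3)$ and equals its own commutator algebra. A polynomial annihilated by this algebra is constant.*

*Proof.* The brackets of $S^n$ with $S^2$ and with $S^3$ span non-zero submodules of the irreducible modules $S^n$ and $S^{n+1}$. This proves the first statement.

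Along the curve $a\mapsto(a,0)$, the Hamiltonians $ba^j$ and $a^{j+1}$ give multiples of $(a^j,0)$ and $(0,a^j)$, for $j\geq 1$. The fields $\rho(H)$ therefore span the tangent space at the jet of this curve, and hence on a dense open set. ∎

## V. Thrust fixed in the radial frame

Let $R=\mathbb C[h,r^{\pm1},u]$. Suppose that Proposition 2 fails in case (C). Then there is a non-unit $P\in R[\xi_1,\dots,\xi_k]$, homogeneous of some weight $d\ge0$, with $\delta P=\Lambda P$. Weight zero corresponds to a surface. Clearing denominators and applying Gauss's lemma, one may assume $\Lambda\in R$.

### A. Reduction to a first integral

Assign the degrees $(3,2,1)$ to $(h,r,u)$, and give $y_j,u_j$ the degrees of $y,u$. Every term of $\delta$ then has degree at most $-3$. With the degrees $(1,2,-1)$ instead, every term has degree at least $-5$. The monomials $h^ir^ju^l$ of $\Lambda$ must obey the same bounds:

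$$3i+2j+l\le-3,\qquad i+2j-l\ge-5,\qquad i,l\ge0.$$

It follows that

$$
\Lambda=\lambda_1\frac u{r^2}+\lambda_2\frac h{r^3}+\frac{\lambda_3}{r^2}.
$$

The substitution $(h,r,u)\to(ih,-r,-iu)$ is a symmetry of Eq. (4). It fixes $\lambda_1,\lambda_2$ and multiplies $\lambda_3$ by $i$. Replace $P$ by the product of its four transforms, and then by the product with its complex conjugate. Now $\lambda_3=0$, and $\lambda_1,\lambda_2$ are real.

Put $\mathcal E=E-\alpha r$. Near $r=0$ with $h\neq0$, consider the branch

$$
ru=ih\sqrt{1-(2r+2\mathcal Er^2+2\alpha r^3)/h^2}.
$$

On it, the equations $d\mathcal E/dr=h/(ru)$ and $dh/dr=r^2/(ru)$ are holomorphic at $r=0$. Take a point with small $r\ne0$ and a curve through it, at fixed $h$, on whose jet $P$ does not vanish. Follow the resulting family of solutions, with parameter $q$, to $r=0$.

Differentiation in $q$ at fixed $h$ is the operator $\partial_q-(h_q/h_r)\partial_r$. So $P$ is a non-zero meromorphic function of $r$ along the central solution. Moreover,

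$$
\frac{dP}P=\Lambda\,dh=\big(\lambda_1-i\lambda_2+O(r)\big)\frac{dr}r .
$$

Thus $\lambda_1-i\lambda_2$ is an integer, so $\lambda_2=0$ and $\lambda_1\in\mathbb Z$. After multiplication by $r^{-\lambda_1}$, one has $\delta P=0$. Subtracting the constant monomial if necessary, one may assume that $P\neq0$ has none.

### B. A fast loop around the centre

Replace $(h,u,u_j)$ by $(\varepsilon h,u/\varepsilon,u_j/\varepsilon)$. Equation (4) becomes

$$
y''=\varepsilon^2\Big(\frac\alpha r-\frac1{r^3}\Big)+\varepsilon^4\frac{h^2}{r^4}.
$$

After multiplication by a power of $\varepsilon$, the first integral $P$ becomes $P_\varepsilon=P_0+O(\varepsilon)$ with $P_0$ non-constant.

The leading part $P_0$ is a first integral of $y''=0$ and its variational equations. It is therefore a rational function of $A=u$, $B=y-hu$ and their variations. It is in fact a polynomial in them, because its coefficients have no poles on $V$ and the map $(A,B):V\to\mathbb C^2$ omits only the origin.

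For $\varepsilon\ne0$ put $U=1/r+\alpha r$, and use the corrected variables

$$
A=\sqrt{u^2-2\varepsilon^2U+\varepsilon^4h^2/r^2},\qquad B=y-hA .
$$

They differ from the previous ones by $O(\varepsilon^2)$. For $A\ne0$ they satisfy

$$
\frac{dA}{dr}=\frac{\varepsilon^4h}{rA^2}+O(\varepsilon^6),\qquad
\frac{dB}{dr}=\varepsilon^2\frac{1+\alpha r^2}{A^2}-\frac{3\varepsilon^4}2\Big(\frac{h^2}{rA^2}+\frac{rU^2}{A^4}\Big)+O(\varepsilon^6).
$$

Let $r$ travel once around the origin. Since $A$ varies by $O(\varepsilon^4)$, the term of order $\varepsilon^2$ contributes only $O(\varepsilon^6)$. In the other terms, substitute $h=(r^2/2-B)/A$ and take residues. This gives

$$
\Delta A=-2\pi i\varepsilon^4\frac B{A^3}+O(\varepsilon^6),\qquad
\Delta B=-3\pi i\varepsilon^4\frac{B^2+1}{A^4}+O(\varepsilon^6).
$$

Returning along the trajectory to the initial value of $h$ changes these by $O(\varepsilon^6)$. So the return map of a section $h=\mathrm{const}$ is $\mathrm{id}-\pi i\varepsilon^4Y+O(\varepsilon^6)$, where

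$$
Y=Z_J=\frac{2B}{A^3}\partial_A+\frac{3(B^2+1)}{A^4}\partial_B,\qquad J=\frac{B^2+1}{A^3}. \tag{9}
$$

The action of this map on jets preserves $P_\varepsilon$. Hence $Y^{(k)}P_0=0$.

### C. The polynomial invariants of the limit

It remains to show that a polynomial annihilated by $Y^{(k)}$ is constant. From now on $\xi_j=(A_j,B_j)$. Let $J_n\in S^n$ be the Taylor term of degree $n$ of $J$ at $(A,B)$, so that

$$Y^{(k)}=Y+\rho(J_2)+\rho(J_3)+\cdots.$$

**Step 1.** *If $G$ is a form of degree $e$ in $\xi_1$ with polynomial coefficients, and $Y^{(1)}G=0$, then $G$ is a constant.*

Regard $G\neq0$ as a symmetric differential. The form $\vartheta=A^4dB/(3(B^2+1))$ satisfies $\vartheta(Y)=1$, and its Lie derivative along $Y$ is $\frac43\,dJ/J$. Write

$$G=\sum_{i\le m}g_i\,(dJ)^{e-i}\vartheta^i$$

with rational $g_i$ and $g_m\ne0$. Invariance gives $Yg_m=0$.

If $m\ge1$, it also gives $Yg_{m-1}=-4mg_m/(3J)$. There is then a rational function $T$ with $YT=1$. So $A^3dA/B$ is exact on the generic level curve $B^2=JA^3-1$. On that curve,

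$$d(AB)=\big(\tfrac52JA^3-1\big)\,dA/B.$$

The holomorphic differential $dA/B$ of this elliptic curve would therefore be exact, which is impossible.

Hence $m=0$. Since the generic level curve is irreducible,

$$
G=g(J)\,A^{-4e}\big(2AB\,dB-3(B^2+1)\,dA\big)^e
$$

with $g$ rational. Because $G$ is polynomial, $g$ has no finite pole. Then $G$ has a pole along $A=0$ unless $e=0$ and $g$ is constant.

**Step 2.** *No cubic form $C$ in $\xi_1$ with polynomial coefficients satisfies $Y^{(1)}C=-J_3$.*

Grade by the joint degree in $(A,A_1)$. The operator $Y^{(1)}$ has degree $-4$ and $J_3$ has degree $-3$, so $C$ may be taken of degree one. Then $Y^{(1)}C$ is at most quadratic in $A_1$. But $J_3$ contains the term $-10(B^2+1)A^{-6}A_1^3$.

**Step 3.** Weight zero is covered by Step 1. For positive weight, let $P^{(n)}$, with $n\ge1$, be the part of $P_0$ of lowest degree in the $\xi_j$. Let $P^{(n+1)}$ be the part of the next degree. Then

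$$
(Y+\rho(J_2))P^{(n)}=0,\qquad (Y+\rho(J_2))P^{(n+1)}=-\rho(J_3)P^{(n)}. \tag{10}
$$

Decompose the polynomials of degree $n$ in the $\xi_j$ into irreducible $\mathfrak{sl}_2$-modules. Each is isomorphic to a space of forms in $\xi_1$. By Step 1, applied to each component, $P^{(n)}$ has constant coefficients and is $\mathfrak{sl}_2$-invariant.

The map $H\mapsto\rho(H)P^{(n)}$ on $S^3$ is therefore equivariant. If it were non-zero, it would have an equivariant left inverse. Applying this inverse to the second relation in Eq. (10) would contradict Step 2.

So $\rho(S^2)$ and $\rho(S^3)$ both annihilate $P^{(n)}$. By Lemma 1 it is constant, contrary to $n\ge1$. This proves Proposition 2 in case (C). ∎

## VI. Thrust fixed in the velocity frame

### A. Averaging over complex Keplerian orbits

Replace $(r,u,v,h,E)$ by $(\varepsilon^2r,u/\varepsilon,v/\varepsilon,\varepsilon h,E/\varepsilon^2)$. The equations become

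$$
dE=\varepsilon^4\omega_1,\qquad dh=\varepsilon^4(h\omega_2-\alpha\omega_3), \tag{11}
$$

where

$$
\omega_1=\frac{v\,dr}u,\qquad \omega_2=\frac{dr}{uv},\qquad \omega_3=\frac{r\,dr}v,\qquad \omega_4=\frac{r\,dr}u .
$$

The form $\omega_4$ will be needed later. For generic $(E,h)$, these forms live on the irreducible curve

$$
\mathcal C:\qquad v^2=2E+2/r,\qquad u^2=v^2-h^2/r^2 .
$$

This curve has four points over $r=\infty$, distinguished by the signs of the limits $u_\infty,v_\infty=\pm\sqrt{2E}$. At these points the coefficients of $dr/r$ in $\omega_1,\dots,\omega_4$ are

$$
0,\qquad -\frac1{Eu_\infty v_\infty},\qquad \frac3{8E^2v_\infty},\qquad \frac{3+2Eh^2}{8E^2u_\infty}. \tag{12}
$$

On a real ellipse, the period of $\omega_3$ is zero and the period $\Pi$ of $\omega_1$ is the perimeter. The three sign patterns in Eq. (12) are linearly independent, and $\Pi\ne0$. Hence **the four forms are linearly independent modulo exact forms** for generic $(E,h)$.

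Suppose that $P$ is an invariant polynomial of positive weight. Rescale it as above, and divide by a coefficient of lowest order in $\varepsilon$. This gives $P_\varepsilon=P_0+O(\varepsilon)$, with one coefficient equal to one. At $\varepsilon=0$ one has $\delta=\partial_r$. The normalization then forces $\partial_rP_0=0$. Since $\mathcal C$ is irreducible, the coefficients of $P_0$ belong to $\mathbb C(E,h)$.

Let $\Gamma$ be a loop on a generic $\mathcal C$ that avoids the finitely many singular points of Eq. (11) and of $P_\varepsilon$. Its return map is $\mathrm{id}+\varepsilon^4Y_\Gamma+O(\varepsilon^8)$, where

$$
Y_\Gamma=\Big(\oint_\Gamma\omega_1\Big)\partial_E+\Big(\oint_\Gamma (h\omega_2-\alpha\omega_3)\Big)\partial_h .
$$

This map preserves $P_\varepsilon$ up to a factor independent of the $\xi_j$. The normalized coefficient shows that the factor is $1+O(\varepsilon^4)$. Comparing terms of order $\varepsilon^4$ shows that $Y_\Gamma$ belongs to the Lie algebra

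$$
\mathfrak g=\{Y:\ Y^{(k)}P_0=\chi P_0\text{ for some function }\chi(E,h)\}.
$$

Here vector fields are taken to be holomorphic near a generic real elliptic value of $(E,h)$.

### B. The algebra of averaged fields

Put $\ell=\log h$. Take the loops around two points over $r=\infty$ with equal $v_\infty$ and opposite $u_\infty$. By Eq. (12), the difference of their fields is a non-zero multiple of $E^{-2}\partial_\ell$. So $E^{-2}\partial_\ell\in\mathfrak g$.

It follows that $\partial_\ell\in\mathfrak g$ as well. To see this, express $P_0$ in the variations $E_j,\ell_j$. Normalize its coefficients to be polynomials in $h$ over $\mathbb C(E)$ without a common factor. The extension of $E^{-2}\partial_\ell$ is

$$E^{-2}h\partial_h+\mathcal N,\qquad \mathcal N=\sum_{j\ge1}\mathcal D^j(E^{-2})\,\partial_{\ell_j},$$

and $\mathcal N$ is nilpotent on polynomials of fixed weight. By Gauss's lemma and comparison of degrees in $h$, the factor $\chi$ lies in $\mathbb C(E)$. Each power $h^n$ that occurs in $P_0$ then forces $\chi=nE^{-2}$. Only one power can occur, which proves the claim.

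The real ellipse gives the field $\Pi\,\partial_E+(\oint\omega_2)\,\partial_\ell$. It preserves $dE\wedge d\ell$, because

$$\partial_E(v/u)+\partial_\ell\big(1/(uv)\big)=0.$$

So it equals $Z_H$ in the coordinates $(E,\ell)$, with $H_\ell=\Pi$. Bracketing with $\partial_\ell$ and with $E^{-2}\partial_\ell$ acts on Hamiltonians by these same operators.

Put $w=\log(-2Eh^2)$. Then $\Pi=-2f(w)/E$, where $f$ is the complete elliptic integral of the second kind with complementary parameter $e^w$. Thus $\mathfrak g$ contains the fields with Hamiltonians

$$
E^{-2i-1}f^{(n)}(w),\qquad n\ge i\ge0. \tag{13}
$$

The standard expansion [20, §19.12] is

$$f=1+\sum_{n\ge1}(p_n+q_nw)e^{nw},\qquad\text{with every } q_n\ne0.$$

If a polynomial $W(\partial_w)$ annihilates $f$, then $W(n)=0$ for all $n\geq1$, so $W=0$. The derivatives of $f$ are therefore linearly independent.

Set $K=k+1$. At a generic point, the functions $f^{(K)},\dots,f^{(2K)}$ have non-zero Wronskian. So do the functions $E^{-2i-1}$ for $0\le i\le K$. Their products occur in Eq. (13), and they span all $K$-jets of functions of $(E,w)$ at that point.

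Consequently every $\rho(H)$ maps the value of $P_0$ at that point to a multiple of itself. By Lemma 1 the multipliers vanish, and this value is a constant polynomial. That contradicts its positive weight, and proves Proposition 2(a).

In particular there is no non-constant rational first integral $I$. For such an integral, $\mathcal DI$ would be an invariant polynomial of weight one.

### C. Invariant surfaces

Put $Q=r/v^2$ and $M=1/(rv^2)$. The map $(r,v,z)\mapsto(Q,M,z)$ is a finite covering of tori. With a prime denoting $(r/v)\,d/dt$,

$$
\gamma'=(1-M)c+\alpha Q,\qquad Q'=Q\big((1+2M)s-2Q\big),\qquad M'=M\big((2M-1)s-2Q\big). \tag{14}
$$

The image of an invariant surface is defined by some $P\in\mathbb C[Q,M,z^{\pm1}]$, not divisible by $Q$, with $P'=\Lambda P$. The degree of $\Lambda$ in $(Q,M)$ is at most one. Comparing the degrees in $z^{\pm1}$ of the leading coefficients in $Q$ shows that

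$$\Lambda=\Lambda_0(M,z)+\lambda Q$$

with $\lambda$ constant. Multiply $P$ by its conjugate, obtained by conjugating the coefficients and replacing $z$ by $1/z$. Keep the same notation for the product, and write $P=P_0+QP_1+\cdots$.

Split $X=X_0+X_1$ into its Keplerian part and its thrust part $X_1=\partial_v+(\alpha/v)\partial_\gamma$. The two lowest orders in $Q$ give

$$
X_0P_0=\frac vr\Lambda_0P_0,\qquad X_0\Big(\frac{QP_1}{P_0}\Big)=\frac\lambda v-\frac{X_1P_0}{P_0}. \tag{15}
$$

By the first relation, the zero set of $P_0$ in the $(M,z)$ torus consists of components of level curves of the Keplerian integral

$$2Eh^2=(1-2M)c^2/M^2.$$

Level zero has the components $1-2M=0$ and $z=\pm i$. A level $\kappa\ne0$ is the curve $\kappa M^2-(1-2M)c^2=0$. Its discriminant in $M$ is $4c^2(c^2+\kappa)$, so it is irreducible unless $\kappa=-1$. In that case it has two conjugate components, which occur in $P_0$ with equal multiplicity.

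Because $P_0$ is a product of a polynomial and its conjugate, it follows that

$$
P_0=r^iv^j\,G(E,h)\Big(\frac{1-s}{1+s}\Big)^m,\qquad G=C\,h^{n_1}E^{n_2}\prod_{\kappa\neq0}(\kappa-2Eh^2)^{n_\kappa},
$$

where $m$ may be a half-integer. The second relation in Eq. (15) says that the following form is exact on the generic curve $\mathcal C$:

$$
\Big(\frac\lambda v-\frac{X_1P_0}{P_0}\Big)dt
=-\frac{G_E}G\omega_1+\Big(\lambda-j-\frac{hG_h}G\Big)\omega_2+\frac{\alpha G_h}G\omega_3+\frac{2\alpha m}h\omega_4 .
$$

The four forms are independent modulo exact forms, so all four coefficients vanish. This has two consequences.

First, $G_E=0$, so $P_0$ vanishes only where $h=0$. Second, $X_1P_0=\lambda P_0/v$, so $P/P_0$ is a rational first integral and hence constant. The surface therefore lies in $h=0$. This completes the proof of Proposition 2. ∎

## VII. Use of the new results

### A. A rigidity lemma

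**Lemma 2.** *Let $F$ be a field of finite transcendence degree over $\mathbb C$. Let $D,\partial$ be $\mathbb C$-derivations of $F$ with $[D,\partial]\in FD+F\partial$. Let $p\in V(F)$ satisfy $h(p)\ne0$ and $Dp=\varphi X(p)$ with $\varphi\in F^*$. Then $p$ satisfies no non-trivial algebraic relation over $\mathbb C$, and $\partial p$ is a multiple of $X(p)$.*

*Proof.* The Zariski closure of $p$ over $\mathbb C$ is irreducible and tangent to $X$. It is not a point, since $X$ has no zeros. By Propositions 1 and 2(b), it is all of $V$. So $L$ embeds in $F$, and $D/Dx$ extends the derivation $\delta$ of $L$. Denote this extension by $\delta$ too.

Suppose that $\partial p$ is not a multiple of $X(p)$. Then $\partial-(\partial x)\delta$ annihilates $x$, but not both $a$ and $b$. Exchanging $a$ and $b$ if necessary, it has a multiple $\nabla$ with $\nabla x=0$ and $\nabla a=1$. The bracket $[\delta,\nabla]$ is a combination of $\delta$ and $\nabla$. Evaluating it on $x$ and $a$ gives

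$$
[\delta,\nabla]=-(\nabla\delta a)\,\nabla .
$$

The formal operator $\nabla_0=\mathcal D/a_1$ satisfies the same identity. Put $b^{(j)}=\nabla_0^jb$. Then the $L$-homomorphism

$$L[b^{(1)},\dots,b^{(k)}]\to F,\qquad b^{(j)}\mapsto\nabla^jb,$$

commutes with $\delta$.

Since $F$ has finite transcendence degree, there is a least $k\ge1$ for which this homomorphism has a kernel. The kernel is generated by one irreducible polynomial $G$, and $G$ divides $\delta G$.

As a function of the $\xi_j$, the element $G$ is non-constant and of weight zero, and its denominator is a power of $a_1$. Let $P$ be its numerator, prime to $a_1$. Then $P$ has positive weight and divides $\delta P$. The quotient has weight zero, so it lies in $L$. This contradicts Proposition 2(a). ∎

### B. Families of trajectories and first integrals

For Theorem 2(a), let $F$ be generated by the coordinates of the family and all their partial derivatives. Apply Lemma 2 with $D=\partial_\tau$ and $\partial=\partial_q$. It shows that the family has rank at most one.

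For Theorem 2(b), let $I$ be a non-constant first integral of finite type. Let $F$ be generated by $L$, $I$ and the partial derivatives of $I$ in the coordinates $(x,a,b)$. Take

$$D=X,\qquad \partial=I_b\partial_a-I_a\partial_b.$$

The field $\partial$ is non-zero, since a non-constant first integral cannot depend on $x$ alone. It annihilates $x$, so it is not parallel to $X$. Both fields annihilate $I$, so their bracket lies in their span. This contradicts Lemma 2, applied to the generic point of $V$. ∎

### C. A single trajectory

Suppose that $\beta=1$ and that a trajectory with $h\neq0$ has a closed form. Then $r$ and $z$ are classical functions of $\tau$, because they are algebraic in $\mathbf r$ and $d\mathbf r/d\tau$.

The speed is classical too. Let $\varsigma$ denote arc length and put $f_n=\mathbf f\cdot\mathbf e_n$, which equals $\alpha c-s$ in case (C) and $\alpha$ in case (T). The normal equation of motion is

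$$
v^2\Big(\frac{d\gamma}{d\varsigma}-\frac cr\Big)=f_n-\frac c{r^2}.
$$

By Propositions 1 and 2(b), the trajectory is Zariski dense in $V$, so the right side is not identically zero. This relation therefore expresses $v^2$ through classical functions.

The reduced trajectory is thus a point $p\in V(K_n)$ for some tower. With $D=d/d\tau$, it satisfies $Dp=(dt/d\tau)X(p)$. Put $K_{-1}=\mathbb C$, and let $i$ be the largest index for which $p$ is not algebraic over $K_i$. Then $F=K_{i+1}(p)$ is a finite extension of $K_{i+1}$. It is stable under $D$ and contains $dt/d\tau$.

The $K_i$-derivations of $F$ have a basis of elements $\partial$ with $[D,\partial]\in F\partial$:

- If the step has transcendence degree one, this holds because $[D,\partial]$ also annihilates $K_i$.
- If the step is strongly normal, use the standard fact that the Lie algebra of its Galois group consists of $K_i$-derivations of $K_{i+1}$ that commute with $D$ and span all such derivations [18, Ch. VI; 21]. These extend uniquely to $F$ and still commute with $D$.

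By Lemma 2, every vector $\partial p$ is parallel to $X(p)$. These vectors span the tangent space of the Zariski closure of $p$ over $K_i$, and that closure has positive dimension. It is therefore a curve tangent to $X$ and not contained in $h=0$.

This curve is defined over a finitely generated $\mathbb C$-subalgebra of $K_i$. A general specialization of that algebra to $\mathbb C$ gives a complex curve with the same two properties. This contradicts Proposition 1. So no trajectory with $h\neq0$ has a closed form when $\beta\ne0$.

### D. The solvable cases

Let $\beta=0$. In case (C), $h$ and $\mathcal E=E-\alpha r$ are constant. With $dt=r\,d\tau$,

$$
(dr/d\tau)^2=2\alpha r^3+2\mathcal Er^2+2r-h^2 ,
$$

which is the equation solved in [4]. So $r$ is classical in $\tau$.

In case (T), $E$ is constant. If $r$ is not constant, take it as the anomaly. Then

$$
v=\sqrt{2E+2/r},\qquad h=h_0-\alpha\int\frac{r\,dr}v,\qquad t=\int\frac{dr}{\sqrt{v^2-h^2/r^2}} .
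$$

If $r$ is constant, so are $v$ and $h$, and the time itself can serve as the anomaly.

In each case Eq. (3) is a linear system with classical coefficients. Hence $\mathbf r=r\mathbf e_r$ is classical for every $\nu$. Theorem 1 is proved. ∎

## VIII. Conclusions

Together with the known solution of the Stark problem, Theorem 1 decides explicit solvability for constant thrust in the inertial, radial and velocity frames. In the two orbital frames, the only obstruction is the along-track component. Once it is present, no trajectory with non-zero angular momentum can be parametrized by classical functions, whatever anomaly is chosen. This includes the spirals of Tsien and Benney from a circular parking orbit. Theorem 2 shows that adding finitely many solutions of algebraic differential equations as new special functions cannot produce a general solution either.

These results concern finite formulas and a constant acceleration. They place no limit on series or approximations, and they do not cover mass depletion or other steering laws.
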